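\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CF}{\mathcal{C}}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\WF}{\mathcal{W}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.87\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{The Cayley graphs in every proper minor-closed class are effectively enumerable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the finitely generated Cayley graphs in any proper minor-closed class can be effectively enumerated, and that the same holds for the locally finite vertex-transitive and quasi-transitive graphs in the class. Georgakopoulos and Hamann proved this for planar Cayley graphs. As a consequence, the Hadwiger number of a minor-excluded Cayley graph can be computed from any finite presentation.

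We also determine how many relators are needed in the planar case. Every planar Cayley graph with $n\ge2$ generators has a presentation with at most $3n-3$ relators, and this is best possible for every $n$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

By the Adian--Rabin theorem \cite{Adian,Rabin}, no algorithm can tell whether a finite presentation has a planar Cayley graph. Droms et al.\ \cite{Droms,DSS98} asked whether the planar groups can at least be listed by an algorithm. The case of Cayley graphs drawn without accumulation points is treated in \cite{DSS98,Renault}. Georgakopoulos and Hamann \cite[Theorem~1.3]{GH1} proved that a Cayley graph has a \emph{consistent} embedding, one whose facial walks are preserved by the group, exactly when it has what they call a special planar presentation. This gives an effective enumeration of these graphs. In \cite{GH2} they extended the enumeration to all finitely generated planar Cayley graphs.

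Since then, much of the structure theory of planar Cayley graphs has been carried over to graphs that exclude a minor. Building on work of Thomassen \cite{Tho}, Esperet, Giocanti and Legrand-Duchesne \cite{EGL} showed that a locally finite quasi-transitive graph excluding a minor decomposes canonically into finite and planar graphs, and deduced that minor-excluded groups are finitely presented. See \cite{Mac,OR} for the coarse geometry of such graphs.

These results describe the graphs that exclude \emph{some} minor. To enumerate a given minor-closed class we have to know \emph{which} minors a graph excludes. So we need a finite certificate that an infinite graph, usually of infinite tree-width, has no $H$ minor. Logic does not provide one directly: the monadic second-order theory of a Cayley graph is decidable only if the group is virtually free \cite{KL}. In this paper we construct such certificates.

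\subsection{Results}

A class $\CF$ of finite graphs is \emph{proper} if it omits some finite graph. If $\CF$ is minor-closed, we say that an infinite graph \emph{lies in} $\CF$ if all its finite minors do.

\begin{thm}\label{main}
Let $\CF$ be a proper minor-closed class. Each of the following families can be effectively enumerated, with every isomorphism type occurring exactly once:
\begin{enumerate}[\rm(i)]
\item the finitely generated Cayley graphs that lie in $\CF$;
\item the connected, locally finite, vertex-transitive graphs that lie in $\CF$;
\item the connected, locally finite, quasi-transitive graphs that lie in $\CF$.
\end{enumerate}
The algorithm can be computed from the list of excluded minors of $\CF$.
\end{thm}

Each graph is output as a finite description from which all its balls can be computed, and each Cayley graph comes with a finite presentation. The enumeration of \cite{GH2} is the case of (i) in which $\CF$ is the class of planar graphs. To our knowledge, (ii) and (iii) are new even for that class. The theorem covers all minor-closed classes for which it could hold, as there are uncountably many finitely generated Cayley graphs altogether.

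\begin{cor}\label{decide}
Let $\PF$ range over finite presentations and $H$ over finite graphs.
\begin{enumerate}[\rm(i)]
\item There is an algorithm that halts on input $(\PF,H)$ if and only if $H$ is not a minor of $\Cay(\PF)$.
\item Given $\PF$, $H$ and a solution to the word problem of $\PF$, one can decide whether $H$ is a minor of $\Cay(\PF)$.
\item Given only $\PF$, and the promise that $\Cay(\PF)$ excludes some finite minor, one can solve the word problem, decide for every $H$ whether it is a minor of $\Cay(\PF)$, and compute the Hadwiger number of $\Cay(\PF)$.
\end{enumerate}
\end{cor}

Part (i) cannot be improved to a decision procedure, for any fixed $H$ with at least two vertices. Indeed, the Adian--Rabin construction yields presentations for which it is undecidable whether the group is trivial or contains $\Z^3$, and in the second case every finite graph is a minor of the Cayley graph \cite{Babai,OR}.

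Our second theorem sharpens the other half of \cite[Theorem~1.3]{GH1}, the existence of special planar presentations. Droms \cite{Droms} proved that planar Cayley graphs are finitely presented. It is asked in \cite{cubic} and \cite[Section~7]{GH2} whether a planar presentation can be found whose number of relators is bounded in terms of the degree.

\begin{thm}\label{relators}
Let $G$ be a planar Cayley graph with $n\ge2$ generators. Then $G$ has a presentation on these generators with at most $3n-3$ relators. If $G$ has a consistent embedding, this can be chosen to be a special planar presentation.

For every $n\ge2$ there is an $n$-regular Cayley graph with $n$ generators and a consistent embedding all of whose presentations have at least $3n-3$ relators.
\end{thm}

Thus the largest number of relators needed by a $d$-regular planar Cayley graph is exactly $3d-3$, for every $d\ge2$. When there is no consistent embedding, we do not claim that our presentation is planar in the sense of \cite{GH2}. However, Lemma~\ref{count} gives the same bound for every presentation whose relators induce nested closed walks in some embedding, once repeated relators are dropped. We do not know whether a bound linear in $n$ holds in every proper minor-closed class.

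\subsection{Blueprints}

The finite descriptions in Theorem~\ref{main} are called \emph{blueprints}. They are a finite form of the tree amalgamations of \cite{HLMR,Mohar}. A blueprint lists some finite and some planar \emph{pieces}, each with a group of symmetries, and says how copies of the pieces are glued along their \emph{sockets} to form a tree-like graph. The sockets of a planar piece are its vertices, edges and triangular faces.

What is attached to a socket need not be planar, and a minor may be spread over many sockets that lie far apart. Two observations deal with this. Firstly, only boundedly many sockets of a piece lead to essential parts of a model of $H$. The rest of the piece merely connects these sockets, in a planar pattern. Secondly, if the piece contains a periodic one-ended subgraph, then \emph{every} planar pattern occurs in it. So the geometry of the piece is irrelevant, and we may replace it by a finite list of patterns. What remains is a context-free graph grammar, to which a theorem of Courcelle applies.

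\medskip
Section~\ref{secdef} collects definitions and known results. In Section~\ref{secblue} we define blueprints and show that every minor-excluded quasi-transitive graph has one. In Section~\ref{seccheck} we show how to compute with them. Theorem~\ref{main} and Corollary~\ref{decide} are proved in Section~\ref{secminors}, and Theorem~\ref{relators} in Section~\ref{secrel}, which depends only on Section~\ref{secdef}.

\section{Definitions}\label{secdef}

\subsection{Cayley graphs and group presentations}

A \emph{coloured graph} is a set of vertices with a finite list of binary relations on it. Its isomorphisms have to preserve each relation. All other graph-theoretical terms refer to the underlying simple graph, in which two distinct vertices are adjacent if they are related. An ordinary graph is a coloured graph with a single symmetric, irreflexive relation. A group acts \emph{quasi-transitively} if it has finitely many orbits of vertices.

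Let $\Gamma$ be generated by a finite family $S$, which may contain trivial or repeated elements. The Cayley graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$ and the relation $\{(g,gs)\mid g\in\Gamma\}$ for each $s\in S$. As is well known, a connected coloured graph is a Cayley graph if and only if it is vertex-transitive and each of its relations is a permutation. As a 1-complex, $\Cay(\Gamma,S)$ has one edge for every pair $(g,s)$, so an involution gives rise to pairs of parallel edges.

A finitely generated group with a planar Cayley graph is finitely presented \cite[Theorem~5.1]{Droms} and residually finite \cite[Section~7]{GH2}. This applies to every group acting freely and quasi-transitively on the vertices of a connected, locally finite, planar graph: contracting the translates of a subtree that meets each orbit once produces a planar Cayley graph \cite{Babai}.

\subsection{Graph-theoretical concepts}

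A \emph{model} of a finite graph $H$ in $G$ consists of disjoint, finite, connected, nonempty \emph{branch sets}, one for each vertex of $H$, with an edge between two branch sets whenever the corresponding vertices are adjacent. Thus $H$ is a minor of $G$ if and only if it has a model in $G$.

Let $(T,(V_t)_{t\in T})$ be a tree-decomposition of a connected, locally finite graph~$G$. The \emph{adhesion set} of an edge $f=tt'$ of $T$ is $V_f:=V_t\cap V_{t'}$. The \emph{torso} at $t$ arises from $G[V_t]$ by making each adhesion set at $t$ complete. The separation induced by $f$ is \emph{tight} if each of its sides contains a component of $G-V_f$ with neighbourhood $V_f$.

If $\Gamma$ acts on $G$ and on $T$ so that $V_{\gamma t}=\gamma V_t$, the decomposition is \emph{$\Gamma$-invariant}, and $\Gamma_t,\Gamma_f$ denote stabilisers. We call it \emph{$\Gamma$-tame} if in addition its parts are nonempty, its adhesion sets are finite, and every vertex lies in only finitely many parts. Its torsos are then connected and locally finite. If $\Gamma$ is quasi-transitive, it has only finitely many orbits of pairs $(t,v)$ with $v\in V_t$, and of pairs $(f,v)$ with $v\in V_f$. Hence it has finitely many orbits of nodes and edges of $T$, and each $\Gamma_t$ acts quasi-transitively on $V_t$.

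\begin{lem}\label{tight}
A $\Gamma$-invariant tree-decomposition of bounded adhesion that induces only tight separations is $\Gamma$-tame.
\end{lem}
\begin{proof}
Each vertex lies in the separator of only finitely many tight separations of a given order \cite[Proposition~4.2]{TW}. Each of these is induced by only finitely many edges of $T$: choose a vertex strictly on either side and a part containing each, and note that all such edges lie on the path between these two nodes.
\end{proof}

\begin{lem}\label{refine}
Suppose we have a $\Gamma$-tame tree-decomposition of $G$, and a $\Gamma_t$-tame tree-decomposition of its torso at $t$. Then $G$ has a $\Gamma$-tame tree-decomposition in which the torsos in the orbit of $t$ are replaced by translates of the torsos of the second decomposition, together with complete graphs on its adhesion sets. All other torsos are unchanged, and every adhesion set is a translate of one from the two given decompositions.
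\end{lem}
\begin{proof}
Let $T'$ be the second tree, with every edge subdivided by a node whose part is the adhesion set of that edge. Replace $t$ by $T'$. For an edge $f$ at $t$, the set $V_f$ is a finite clique of the torso. So the nodes of $T'$ whose parts contain $V_f$ form a nonempty finite subtree, and owing to the subdivision this has a central node. Attach $f$ there, and extend the construction to the orbit of $t$ by translation. The result is $\Gamma$-tame. If two vertices of $V_f$ lie in the part of a node of $T'$ other than that central node, then they lie in an adhesion set of $T'$ at this node. Hence the torsos are as stated.
\end{proof}

We will use the following two structure theorems.

\begin{thm}[{\cite[Theorem~4.1]{EGL}}]\label{egl}
Let $\Gamma$ act quasi-transitively on a connected, locally finite graph $G$ that excludes some finite minor. Then for some $k$ there is a $\Gamma$-invariant tree-decomposition of $G$, inducing only tight separations, in which every torso either has at most $k$ vertices or is $3$-connected and planar.
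\end{thm}

\begin{thm}[\cite{Dun,HLMR,TW}, see also \cite{Gio}]\label{access}
Every connected, locally finite, quasi-transitive planar graph $X$ has an $\Aut(X)$-invariant tree-decomposition of bounded adhesion, with finitely many orbits of tree edges, whose parts are connected and have at most one end.
\end{thm}

\subsection{Embeddings in the plane}\label{secemb}

A \emph{ribbon graph} is a connected, locally finite multigraph thickened to a surface, with a disc for each vertex and a ribbon for each edge. Its \emph{faces} are the boundary components of this surface. It is \emph{planar} if every compact subsurface embeds in the sphere; in that case we fix an orientation. Every embedding of a graph in the plane defines a planar ribbon graph.

The \emph{flags} are the corners of the ribbons. A ribbon graph with at least one edge is determined by three fixed-point-free involutions on its flags: $\alpha_0$ moves along a ribbon, $\alpha_2$ moves across it, and $\alpha_1$ moves to the next ribbon at the same disc. Conversely, three such involutions define a ribbon graph if they act transitively, $\alpha_0\alpha_2$ is a fixed-point-free involution, and the orbits of $\langle\alpha_1,\alpha_2\rangle$ are finite. The \emph{flag graph} joins each flag to its three images. It can be drawn in the surface.

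Automorphisms of a ribbon graph may reverse the orientation, and they act freely on the flags. By the theorem of Whitney and Imrich \cite{Imrich}, every automorphism of a locally finite, $3$-connected plane graph is an automorphism of its ribbon graph.

When we discuss consistent embeddings of a Cayley graph, we draw the two parallel edges of an involution as one. An embedding is then \emph{consistent} if the group acts by automorphisms of its ribbon graph.

\subsection{Fundamental groups}

A set of closed walks \emph{generates} a connected multigraph if attaching a disc along each of them yields a simply connected complex. A set of words is a set of relators for a Cayley graph exactly when the closed walks they induce generate it. We need two standard facts.

\begin{lem}\label{transfer}
Let $X,X'$ be connected multigraphs on the same vertex set, such that the ends of any edge of either have distance at most $D$ in the other. If the closed walks of length at most $L$ generate $X$, then those of length at most $\max(DL,D^2+1)$ generate $X'$.
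\end{lem}
\begin{proof}
Take a closed walk in $X'$. Replace its edges by shortest paths in $X$, and the edges of these by shortest paths in $X'$. This changes the walk by closed walks of length at most $D^2+1$. The result is a product of conjugates of closed walks of length at most $DL$.
\end{proof}

\begin{lem}\label{glue}
Let the $1$-skeleton of a $2$-complex $K$ be a union of connected multigraphs $X_t$, $t\in T$, whose vertex sets $V_t$ form a tree-decomposition of it with nonempty adhesion sets. Suppose that every closed walk in any $X_t$ is null-homotopic in $K$. Suppose also that for every edge $tt'$ of $T$ and all $x,y\in V_t\cap V_{t'}$, some $x$--$y$ walk in $X_t$ is homotopic in $K$ to one in $X_{t'}$. Then $K$ is simply connected.
\end{lem}
\begin{proof}
A closed walk lies in the union of the $X_t$ over a finite subtree. Let $t$ be a leaf of this subtree, with neighbour $t'$. Unless the walk lies in $X_t$, its maximal subwalks in $X_t$ have their ends in $V_t\cap V_{t'}$, and so can be homotoped into $X_{t'}$. Now apply induction.
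\end{proof}

\section{Minor-excluded graphs admit blueprints}\label{secblue}

\subsection{Pieces and blueprints}

A \emph{piece} has vertices and \emph{sockets}, each socket having a nonempty finite set of vertices, and a group that acts compatibly on both. There are two kinds.
\begin{itemize}
\item A \emph{finite piece} is a nonempty finite coloured graph with finitely many sockets, and a finite group acting by automorphisms. Different sockets may have the same vertices.
\item A \emph{planar piece} $(X,A)$ is a simple planar ribbon graph $X$ with at least one edge, and a group $A$ of automorphisms of it with finitely many orbits of flags. Its sockets are the vertices, the edges and the triangular faces of $X$.
\end{itemize}
The edges of a planar piece are only scaffolding; they will not be edges of the graph we build. An \emph{ordered socket} is a socket with a linear order of its vertices. A \emph{type} is an orbit of ordered sockets under the group of their piece. A piece has finitely many types.

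\begin{defi}
A \emph{blueprint} is a finite list of pieces, the first of which is a finite piece, with an involution $\tau\mapsto\tau^*$ on the set of all their types, such that
\begin{enumerate}[(B1)]
\item the sockets of types $\tau$ and $\tau^*$ have the same size, and the involution commutes with permuting the order;
\item joining the piece of $\tau$ to the piece of $\tau^*$, for every $\tau$, defines a connected graph on the pieces.
\end{enumerate}
\end{defi}

A \emph{realisation} of a blueprint is obtained as follows. Take a tree $T$ with a copy of one of the pieces at every node, and a bijection between the edges at each node and the sockets of its piece. For every edge of $T$, identify the vertices of the two corresponding sockets, in such a way that ordered sockets of type $\tau$ are identified with ordered sockets of type $\tau^*$. The realisation is the resulting coloured graph $G$, whose relations are the unions of those of the finite pieces. The vertex sets $V_t$ of the copies form a tree-decomposition of $G$.

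By (B1), a realisation can be built outwards from any piece, and by (B2) it contains all the pieces.

\begin{lem}\label{homog}
Suppose that nodes $t,u$ of two realisations of a blueprint carry the same piece, and let $a$ belong to the group of this piece. Then there is an isomorphism of the realisations, respecting their trees, that maps $t$ to $u$ and acts as $a$ on the piece.
\end{lem}
\begin{proof}
Let $s$ be an ordered socket at $t$, of type $\tau$. The ordered sockets glued to $s$ at $t$ and to $as$ at $u$ both have type $\tau^*$. So they belong to the same piece, and an element of its group maps one to the other. Use this element at the corresponding neighbour of $t$, and continue outwards.
\end{proof}

Thus the realisation $G$ is unique and quasi-transitive. We call the blueprint \emph{valid} if $G$ is connected and each of its vertices lies in only finitely many $V_t$. Then $G$ is locally finite.

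Consider the finitely many orbits of vertices of the pieces. Join two of them if they contain the $i$th vertices of ordered sockets of types $\tau$ and $\tau^*$, for some $i$ and $\tau$. We call the blueprint \emph{transitive} if this graph is connected. In that case $G$ is vertex-transitive, by Lemma~\ref{homog}.

Finally, we call the blueprint \emph{wide} if each of its planar pieces $(X,A)$ satisfies:
\begin{enumerate}[(W1)]
\item $X$ is $3$-connected, and has a connected one-ended subgraph on which some subgroup of $A$ acts quasi-transitively;
\item if a node $t$ carries this piece and $xy\in E(X)$, then $G$ has an $x$--$y$ path with no inner vertex in $V_t$.
\end{enumerate}
Our algorithms will never need to test for wideness.

\subsection{Existence of blueprints}

\begin{thm}\label{exist}
Every connected, locally finite, quasi-transitive coloured graph $G$ that excludes some finite minor is the realisation of a valid, wide blueprint. If $G$ is vertex-transitive, the blueprint can be chosen to be transitive.
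\end{thm}
\begin{proof}
Let $\Gamma=\Aut(G)$, and start with the decomposition of Theorem~\ref{egl}. Its adhesion is at most $\max(k,4)$, so it is $\Gamma$-tame by Lemma~\ref{tight}. By tightness,
\claim{paths}{for every edge $xy$ of an infinite torso, with part $V_t$ say, $G$ has an $x$--$y$ path with no inner vertex in $V_t$.}
We modify the decomposition in three steps.

\medskip
\emph{Step 1: separating triangles.} Let $X$ be the infinite torso at $t$, and let $\Delta$ be a triangle that separates $X$. As $X$ is $3$-connected and has no $K_{3,3}$ minor, $X-\Delta$ has exactly two components, both with neighbourhood $\Delta$. Any other triangle misses one of them. Hence the separations given by all such triangles are nested. Since their separators have bounded diameter, they are induced by a $\Gamma_t$-invariant tree-decomposition of $X$; see \cite[Lemma~2.7]{EKT} and \cite[Section~2]{Gio}. It is tame by Lemma~\ref{tight}.

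Its adhesion sets are triangles, so its torsos are induced subgraphs of $X$, and any path in $X$ between two vertices of a part can be shortcut to a path in that part. It follows that its infinite torsos are $3$-connected and have no separating triangle. We apply Lemma~\ref{refine} to each orbit of infinite torsos. This preserves \eqref{paths}.

\medskip
\emph{Step 2: one-ended subgraphs.} Let $X$ be an infinite torso of the new decomposition, at the node $t$, and apply Theorem~\ref{access} to it. Vertex stabilisers in $\Aut(X)$ are finite, and there are finitely many orbits of tree edges. So the resulting decomposition of $X$ is tame, for $\Aut(X)$ and hence for $\Gamma_t$. If all its parts are finite, we apply Lemma~\ref{refine}, and the torso $X$ disappears. Otherwise one of its parts is a connected one-ended subgraph of $X$, on which its stabiliser in $\Gamma_t$ acts quasi-transitively. So all the infinite torsos that remain satisfy (W1).

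\medskip
\emph{Step 3: sockets.} In such a torso $X$, every triangle bounds a face, and there is no $K_4$, because no triangle separates. So the nonempty cliques of $X$ are precisely its vertices, edges and triangular faces. For every node $t$ with an infinite part and every nonempty clique $K$ of its torso, add a new neighbour $t_K$ of $t$ with part $K$. Re-attach to $t_K$ all the old tree edges at $t$ with adhesion set $K$. The decomposition remains tame, with the same infinite torsos. Now the tree edges at $t$ correspond bijectively to the cliques of its torso, and every edge or loop of $G$ lies in a finite part.

\medskip
Choose one node $t$ from each orbit, beginning with one whose part is finite. If $V_t$ is finite, its piece is $G[V_t]$, with the tree edges at $t$ as sockets. If $V_t$ is infinite, its piece is the ribbon graph of the torso. In both cases we take the group that $\Gamma_t$ induces on the vertices and sockets. The types then correspond to the $\Gamma$-orbits of directed tree edges with an ordering of their adhesion set. Let $\tau\mapsto\tau^*$ reverse the direction of the tree edge. This is a valid blueprint with realisation $G$, and (W2) is \eqref{paths}. The parts containing a given vertex form a subtree, so the blueprint is transitive if $\Gamma$ is.
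\end{proof}

\section{Blueprints can be checked algorithmically}\label{seccheck}

\subsection{Planar pieces}

A \emph{description} of a planar piece $(X,A)$ consists of a finite presentation of $A$, a finite set $F$, and a table of the values $\alpha_i(1,f)\in A\times F$ for $i=0,1,2$ and $f\in F$, with elements of $A$ written as words. Here the flags of $X$ are identified with $A\times F$, on which $A$ acts by left multiplication. As the $\alpha_i$ commute with this action, the table determines them.

\begin{lem}\label{describe}
Every planar piece has a description, and the set of all descriptions of planar pieces can be effectively enumerated. From a description one can compute the balls of $X$, the action of $A$ on them, the types, and a number $L$ such that the closed walks of length at most $L$ generate $X$.
\end{lem}
\begin{proof}
The group $A$ of a planar piece acts freely and quasi-transitively on the flag graph, which is planar. So $A$ is finitely presented and residually finite. In particular, the piece has a description.

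Now suppose we are given arbitrary data of the above form. To compare two words we use McKinsey's procedure \cite{McK}, searching simultaneously through the consequences of the relators and through the finite quotients. Its answers are always correct, and it always halts if the data do describe a planar piece.

By equivariance, finitely many comparisons suffice to confirm that the $\alpha_i$ satisfy the local conditions of Section~\ref{secemb} and that the graph $X$ they define is simple. To confirm transitivity, fix $f_0\in F$ and search for paths in the flag graph from $(1,f_0)$ to $(1,f)$ for all $f\in F$, and to $(a,f_0)$ for all generators $a$.

These paths and the table give a value of $D$ for Lemma~\ref{transfer}, comparing the flag graph with the Cayley graph of $A$ on $A\times\{f_0\}$ with pendant edges from $(a,f_0)$ to each other $(a,f)$. The latter graph is generated by the walks of the relators. So we obtain a number $L$ for the flag graph. It also works for $X$, which arises from the flag graph by contracting edges and identifying parallel ones.

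It remains to confirm planarity. A compact surface with boundary is planar if and only if the intersection form on its first homology over $\F_2$ vanishes. The homology of our surface is spanned by closed walks of length at most $L$. Two such walks are either disjoint or contained in a common ball of radius $L$. Hence $X$ is planar if and only if all its balls of radius $L$ are planar ribbon graphs, and up to the action of $A$ there are only finitely many of these to test.

Once all the tests have succeeded, $A$ is residually finite, so its word problem is solved and we can compute balls. To compare the types of two ordered sockets we only have to try the finitely many elements of $A$ that map the first vertex of one to the first vertex of the other.
\end{proof}

From now on, blueprints are given by finite data, using these descriptions. By Lemma~\ref{describe}, they can be effectively enumerated.

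\subsection{Valid blueprints}

\begin{lem}\label{valid}
The valid blueprints can be effectively enumerated. From a valid blueprint one can compute the balls of its realisation $G$, and a finite set of vertices meeting every orbit of $\Aut(G)$. If $G$ is a Cayley graph, one can also compute a finite presentation of it.
\end{lem}
\begin{proof}
Take one vertex from each orbit of each piece. A vertex of a piece lies in finitely many sockets, so we can explore the subtree of nodes whose parts contain it, and we will notice if this subtree is finite. If all these explorations halt, then by Lemma~\ref{homog} every vertex lies in finitely many parts. We can then list the neighbours of any vertex, and so compute balls. The chosen vertices meet every orbit.

Let $X_t$ be the complete graph on $V_t$ if $t$ carries a finite piece, and the copy of $X$ if it carries a planar piece $(X,A)$. Let $G^+$ be the simple graph $\bigcup_tX_t$. It is connected, and contains the underlying graph of $G$. So $G$ is connected if and only if the ends of every edge of $G^+$ are joined by a path in $G$. There are finitely many orbits of such edges, and we search for a path for each. This confirms validity, and gives a bound $D$ on the lengths of these paths.

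Let $L\ge3$ be at least as large as the numbers given by Lemma~\ref{describe} for the planar pieces. Each adhesion set is a clique in both of its graphs $X_t$. So by Lemma~\ref{glue}, the closed walks of length at most $L$ generate $G^+$. If $G$ is a Cayley graph, Lemma~\ref{transfer} now bounds the length of the relators needed, and we read them off from a ball.
\end{proof}

\section{Blueprints determine their minors}\label{secminors}

\subsection{Patterns}

Let $(X,A)$ be a planar piece. A \emph{pattern} in it is a sequence $s_0,\dots,s_j$ of ordered sockets, possibly with repetitions, together with a partition $\Pi$ of the set $\{(i,x)\mid x\in s_i\}$. Its \emph{diagram} is the bipartite multigraph on $\{0,\dots,j\}\cup\Pi$ that has, for every pair $(i,x)$, an edge from $i$ to the class of $(i,x)$. The pattern is \emph{planar} if its diagram can be embedded in the plane so that, whenever $s_i$ is a triangle, the clockwise order of the three edges at $i$ is the clockwise order of the vertices around the face $s_i$.

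The next lemma is the heart of the proof. It is in the spirit of the routing theorems of Robertson and Seymour \cite{GM7}, and we prove it directly.

\begin{lem}\label{route}
Let $(X,A)$ satisfy {\rm(W1)}, and let $(s_0,\dots,s_j;\Pi)$ be a planar pattern in it. Then there are $a_0,\dots,a_j\in A$ and finite connected sets $Z_c\subseteq V(X)$, $c\in\Pi$, such that all the sets $a_is_i$ and $Z_c$ are pairwise disjoint, and $a_ix$ has a neighbour in $Z_c$ whenever $(i,x)\in c$.
\end{lem}
\begin{proof}
Let $Y_0$ and $B\le A$ be the subgraph and the subgroup from (W1). Passing to a subgroup of index at most $2$, we may assume that $B$ preserves the orientation. It acts on $Y_0$ with finite stabilisers, so it is a one-ended group.

\medskip
\emph{A periodic subgraph containing the sockets.} The end of a one-ended, locally finite, quasi-transitive graph is thick \cite[Proposition~5.6]{Tho}. So $Y_0$ contains three disjoint rays; let $z_1,z_2,z_3$ be their first vertices. For each vertex $x$ of an $s_i$ and each $z_l\ne x$, choose three internally disjoint $x$--$z_l$ paths in $X$. Let $Y$ be the union of $Y_0$ with all $B$-translates of these paths and of the sockets $s_i$, including their edges. Then $Y$ is connected, $B$ has finitely many orbits on it, and
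\claim{linked}{if $Z\subseteq V(Y)$ has at most two vertices and $b\in B$, then every vertex of $bs_i\setminus Z$ lies in an infinite component of $Y-Z$.}
Indeed, for $b=1$ the set $Z$ misses one of the three rays, and also one of the three paths to its first vertex.

Let $\Sigma$ be the surface of the ribbon subgraph $Y$, with a disc glued onto each compact boundary component. It is planar, so every simple closed curve in its interior separates it. As $B$ acts on $\Sigma$ properly and cocompactly, $\Sigma$ has one end. We claim that
\claim{plane}{$\Sigma$ is homeomorphic to $\R^2$.}
Suppose that $\Sigma$ has a boundary line. The stabiliser of this line is cyclic, and hence of infinite index in $B$. So there is a second boundary line. Join the two by an arc. If the arc separates $\Sigma$, then both sides are non-compact. If not, then some simple closed curve crosses it exactly once, and this curve separates the two lines. Either way $\Sigma$ has more than one end, a contradiction. So $\Sigma$ has no boundary. Every simple closed curve therefore bounds a compact planar surface with one boundary component, that is, a disc. This proves \eqref{plane}.

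By uniformisation, $B$ acts on $\Sigma$ by isometries of a Euclidean or hyperbolic metric. The inverse of the exponential map at a point is a homeomorphism $\Sigma\to\R^2$ that does not increase distances. We compose it with a scaling. Thus for every $\eps>0$ we can embed $Y$ in $\R^2$, with the right orientation and without accumulation points, so that every face has diameter less than $\eps$, and every disc of radius $\eps$ contains a $B$-translate of each $s_i$.

For a compact connected set $C\subseteq\R^2$, let $Y(C)$ be the union of the boundaries of the closed faces that meet $C$. This is a finite connected subgraph of $Y$. It lies within distance $\eps$ of $C$, and contains every edge that meets $C$.

\medskip
\emph{A drawing of the pattern.} Draw the diagram in $\R^2$ so that the vertices $0,\dots,j$ are disjoint round discs of radius $6$, with the edges attached at equally spaced points. Each class $c$ and its edges form a star outside the discs.

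In the $i$th disc, let $k=|s_i|$. Let $C_1,C_2,C_3$ be the concentric circles of radii $1,2,3$, and let $D$ be the closed disc bounded by $C_3$. Let $R_1,\dots,R_k$ be the radial segments from radius $1/2$ to radius $5$ that point at the attachment points, and let $U_l$ be the part of $R_l$ between radii $4$ and $5$. For each of the $k$ cyclic shifts, choose $k$ disjoint arcs between radii $5$ and $6$ that join the outer ends of the segments to the attachment points according to this shift.

These are finitely many compact sets. Choose $\eps<1/10$ so that any two of them that are disjoint have distance more than $2\eps$. Embed $Y$ accordingly, and choose $a_i\in B$ so that $a_is_i$ lies within $\eps$ of the centre of the $i$th disc.

\medskip
\emph{Linking the sockets to the drawing.} Fix $i$. Let $J$ be the graph $Y(D)\cup\bigcup_lY(R_l)$, with each $Y(U_l)$ contracted to a vertex $u_l$. A set $Z$ of fewer than $k$ vertices of $J$ misses some $x\in a_is_i$, one of the three disjoint graphs $Y(C_r)$, and the image of one of the $k$ disjoint graphs $Y(R_l)$. By \eqref{linked}, $x$ is joined to $Y(C_r)$ in $Y(D)-Z$. Moreover, $Y(C_r)$ meets $Y(R_l)$. So $Z$ does not separate $a_is_i$ from $\{u_1,\dots,u_k\}$.

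By Menger's theorem, $Y$ therefore has disjoint paths $Q_{i,x}$, $x\in s_i$, from $a_ix$ to distinct graphs $Y(U_l)$. They meet $\bigcup_lY(U_l)$ only in their last vertices, and they stay within radius $4+\eps$.

If $k=3$, then $a_is_i$ bounds a face, and has the same clockwise order as $s_i$. Our three paths, extended through the graphs $Y(U_l)$, join it disjointly to the circle of radius $9/2$, which they meet only near the respective segments. So they arrive in this same clockwise order. Hence, for $k=3$ and trivially for $k\le2$, one of the cyclic shifts joins the segment reached by $Q_{i,x}$ to the attachment point of the edge $(i,x)$, for all $x$ simultaneously. Select the arcs of this shift.

For $c\in\Pi$, let $\Theta_c$ be the union of the star of $c$ with the selected arcs and the segments $U_l$ that are now attached to it. These sets are connected, and have pairwise distances more than $2\eps$. Let $Z_c$ consist of the vertices of $Y(\Theta_c)$ and of the paths $Q_{i,x}-a_ix$ with $(i,x)\in c$. These sets are as required.
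\end{proof}

\subsection{A grammar for the minors}

Fix a valid blueprint with realisation $G$, and a number $m$. The \emph{frame} of a pattern is the star forest consisting of disjoint copies of the vertex sets of $s_0,\dots,s_j$ and one \emph{hub} for each class $c\in\Pi$, which is joined to the copy of $x$ in $s_i$ whenever $(i,x)\in c$.

For each type $\tau$ we define a set $\LF_\tau$ of finite graphs, each with a sequence of distinct roots whose length is the size of the sockets of type $\tau$. To \emph{glue} such a graph to an ordered socket is to identify its roots, in order, with the vertices of the socket. The sets $\LF_\tau$ are the smallest ones that satisfy the following rules, in which $\tau_i$ denotes the type of $s_i$.
\begin{enumerate}
\item[(L0)] The edgeless graph consisting only of the roots lies in $\LF_\tau$.
\item[(L1)] Let $s_0,\dots,s_j$ be all the sockets of a finite piece, each with some order. Glue a graph from $\LF_{\tau_i^*}$ to $s_i$ for every $i\ge1$. The result, rooted at $s_0$, lies in $\LF_{\tau_0}$.
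\item[(L2)] Take the frame of a planar pattern $(s_0,\dots,s_j;\Pi)$ with $j\le m$. Glue a graph from $\LF_{\tau_i^*}$ to $s_i$ for every $i\ge1$. The result, rooted at $s_0$, lies in $\LF_{\tau_0}$.
\end{enumerate}
Let $\LF(m)$ be the set of graphs obtained from the first piece by gluing, as in (L1), to all of its sockets.

A rule (L2) depends only on the types $\tau_i$, on which of the ordered triangles run clockwise, and on $\Pi$. Both directions occur within a type of triangles if and only if some generator of $A$ reverses the orientation. So there are finitely many rules, and we can compute them. They form a context-free (hyperedge replacement) graph grammar.

Courcelle \cite{Courcelle} proved that, given such a grammar and a monadic second-order sentence, one can decide whether some graph generated by the grammar satisfies the sentence. Having an $H$ minor is expressible by such a sentence. Hence
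\claim{courcelle}{given a valid blueprint, $m$ and $H$, one can decide whether some graph in $\LF(m)$ has an $H$ minor.}

\begin{lem}\label{sound}
If $H$ is a minor of $G$ and $m=|V(H)|+|E(H)|$, then $H$ is a minor of some graph in $\LF(m)$.
\end{lem}
\begin{proof}
Take a model of $H$ in $G$, and label the vertices of each branch set by its vertex of $H$. Select one vertex from each branch set, and one edge of the model for each edge of $H$. As $G$ is connected, each of these lies in a copy of a finite piece; \emph{mark} one such node for each. At most $m$ nodes are marked.

Root $T$ at a copy of the first piece, and restrict it to a finite rooted subtree that contains the marked nodes and whose pieces contain the model. We replace the planar pieces in this subtree by frames, one at a time and working away from the root. Throughout, we keep all the marked nodes, and a model of $H$ that uses the selected vertices and edges.

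Let $t$ be the next node carrying a planar piece $(X,A)$. Let $s_0$ be its socket towards the root. Let $s_1,\dots,s_j$ be its sockets towards those children whose subtrees contain a marked node, so $j\le m$. Order these sockets arbitrarily, and let $G_i$ be the part of the current graph that lies beyond $s_i$, including $s_i$. Let $M$ be the graph consisting of $V_t$ and the branches beyond all the other sockets at $t$, where we keep only the edges whose two ends have the same label. Let $\Pi$ put two pairs $(i,x)$ and $(i',x')$ in the same class if $x$ and $x'$ lie in the same component of $M$.

This pattern is planar. Indeed, a path in $M$ that has just its ends in $V_t$ lies beyond a single socket, so its ends are adjacent in $X$. Hence the components of $M$ meet $V_t$ in disjoint, finite, connected sets of $X$. Draw a new vertex $i$ inside the face $s_i$, or next to the edge or vertex $s_i$, and join it to the vertices of $s_i$. This can be done without crossings. Now contract those connected sets that meet some $s_i$, and delete the rest of $X$. We obtain the required embedding of the diagram.

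Replace the current graph by the frame of this pattern, with disjoint copies of $G_0,\dots,G_j$ glued to it. The copies keep their labels, and each hub gets the label, if any, of its component of $M$. A path inside an old branch set with ends in $\bigcup_iG_i$ splits into subpaths that lie in some $G_i$ or in $M$. Those in $M$ can be replaced by passing through a hub, and any two copies of one vertex are joined through a hub as well. So each label still spans a connected set. The selected vertices and edges survive, because they lie at marked nodes. Thus we still have a model of $H$.

In the end we have a finite tree of finite pieces and frames. Using (L0) at the unused sockets, we see that its graph lies in $\LF(m)$.
\end{proof}

\begin{lem}\label{complete}
If the blueprint is wide, then every graph in $\LF(m)$ is a minor of $G$.
\end{lem}
\begin{proof}
Take a node $t$ with an ordered socket $s$ of type $\tau$, and delete the corresponding edge of $T$. Let $G_\tau$ be the graph formed by the pieces in the component of $t$, rooted at $s$. By Lemma~\ref{homog} it depends only on $\tau$. We show by induction that every graph in $\LF_\tau$ has a model in $G_\tau$ in which the branch set of each root contains the corresponding root of $G_\tau$.

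For (L0) this is trivial. For (L1) we combine the models in the branches beyond $s_1,\dots,s_j$, uniting the branch sets of roots that are identified. The same step, applied to the first piece, will then prove the lemma.

For (L2), take $a_i$ and $Z_c$ from Lemma~\ref{route}, at a node $t$ that carries the planar piece. We may use $a_0s_0$ as the root socket. Beyond $a_is_i$ lies a copy of $G_{\tau_i^*}$, in which we use the model given by induction, for $i\ge1$.

For each class $c$, let $E_c\subseteq E(X)$ consist of a spanning tree of $Z_c$ and one edge from $a_ix$ to $Z_c$ for every $(i,x)\in c$. By (W2), each edge of $E_c$ can be replaced by a path in $G$ that has no inner vertex in $V_t$. This path runs beyond a socket containing both ends of the edge. That socket is none of the $a_is_i$, as one of the ends lies in $Z_c$. Edges from different sets $E_c$ are disjoint, and a socket has at most three vertices, so their paths run beyond different sockets. We can therefore take $Z_c$, together with the inner vertices of the paths for $E_c$, as the branch set of the hub $c$.
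\end{proof}

\subsection{Proof of enumerability}

\begin{proof}[Proof of Theorem~\ref{main}]
By the graph minor theorem \cite{GM20}, $\CF$ is defined by a finite, nonempty list of excluded minors. Enumerate the valid blueprints by Lemma~\ref{valid}. Using \eqref{courcelle}, keep a blueprint if, for every $H$ on the list, no graph in $\LF(|V(H)|+|E(H)|)$ has an $H$ minor.

By Lemma~\ref{sound}, the realisation of every blueprint we keep lies in $\CF$. Conversely, every connected, locally finite, quasi-transitive coloured graph in $\CF$ has a valid, wide blueprint by Theorem~\ref{exist}, and this is kept by Lemma~\ref{complete}.

For (iii), we retain the blueprints that realise ordinary graphs. For (ii), we also require the blueprint to be transitive. For (i), we retain the transitive blueprints in whose realisation every relation is a permutation, and compute a presentation by Lemma~\ref{valid}. All of these are finite checks. No graph is lost, by the last sentence of Theorem~\ref{exist}.

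It remains to remove repetitions. Let $G,G'$ be on our list, and fix $o\in V(G)$. By K\H{o}nig's lemma, $G\cong G'$ if and only if, for every $r$, the rooted ball of radius $r$ around $o$ is isomorphic to the ball around one of the finitely many vertices of $G'$ provided by Lemma~\ref{valid}. So if $G\not\cong G'$, we can confirm this in finite time. We run all these tests in parallel, and output a graph once it has been distinguished from all the earlier ones. This outputs exactly the first occurrence of each isomorphism type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{decide}]
For (i), enumerate the Cayley graphs with no $H$ minor, along with their presentations. For each of those on the same generators as $\PF$, search for a proof that the relators of either presentation follow from those of the other. Halt when one is found. For (ii), run (i) while searching for $H$ in larger and larger balls. For (iii), run (i) for all $H$ in parallel. This eventually produces a valid blueprint of $\Cay(\PF)$, whose balls solve the word problem. Now apply (ii), in particular to $K_1,K_2,\dots$ in turn.
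\end{proof}

\section{Planar Cayley graphs need at most $3n-3$ relators}\label{secrel}

\subsection{The consistent case}\label{seccons}

We first recall the definition from \cite{GH1}. Let $I$ be the set of generators $s$ for which $s^2$ is a relator, and let $\mathbb T$ be the tree $\Cay\langle S\mid s^2,\ s\in I\rangle$, with single edges for the elements of $I$. Fix a cyclic order of the edge labels at a vertex, the \emph{spin}, and declare each generator to be spin-preserving or spin-reversing. These data determine an embedding of $\mathbb T$ in the plane. The presentation is \emph{special planar} if, for some such data, every relator has an even number of spin-reversing letters, and no two of the double rays in $\mathbb T$ traced by repeating a relator cross. Its Cayley graph then has a consistent embedding \cite[Theorem~4.2]{GH1}.

In this subsection, $X$ is a planar ribbon graph, and $\Gamma$ acts on the underlying multigraph, freely and transitively on its vertices. Suppose there are $n$ orbits of edges, and that $i$ of them are \emph{inverted}, meaning that some element of $\Gamma$ reverses an edge in the orbit. Then every vertex has degree $d=2n-i$. We assume that $d\ge3$.

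Closed walks are taken to be nontrivial and cyclically reduced, and are considered up to rotation and reversal. A set of them is \emph{nested} if they can be drawn as pairwise disjoint simple closed curves in the surface of $X$, each passing through the discs and ribbons of its walk.

The first lemma is a count with normal coordinates of curves. It does not require $\Gamma$ to preserve the ribbon structure.

\begin{lem}\label{count}
A $\Gamma$-invariant nested set $\WF$ of closed walks has at most $3n-3-i$ orbits.
\end{lem}
\begin{proof}
We may assume that $\WF$ has finitely many orbits. A \emph{turn} is a pair of distinct half-edges at the same vertex. Fix a vertex $o$, and view its half-edges as $d$ points on a circle. The turns at $o$ that are used by $\WF$ are non-crossing chords. Extend them to a triangulation $Q$ of the $d$-gon, which has $2d-3$ edges.

For an orbit $O\subseteq\WF$, let $w_O\in\mathbb Q^{E(Q)}$ record how often the walks in $O$ pass through each turn at $o$. By invariance, $w_O$ determines the corresponding numbers at all vertices.

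The vectors $w_O$ are linearly independent. For otherwise there would be two different multisets of walks from $\WF$ that pass through every turn of $X$ equally often. Each can be drawn as a system of disjoint curves, using parallel copies. But such a system is determined by these numbers: in each disc they determine the non-crossing system of arcs, and in each ribbon the strands run in parallel. This is a contradiction.

For a half-edge $h$ at $o$, the sum of $w_O$ over the turns containing $h$ counts the passages through the edge of $h$. Each of the $n-i$ orbits that are not inverted has two half-edges at $o$, and their sums agree. Since $Q$ is connected and contains a triangle, its incidence matrix has rank $d$, so these $n-i$ equations are independent. Hence the $w_O$ lie in a space of dimension $2d-3-(n-i)=3n-3-i$.
\end{proof}

The second lemma is a form of Maskit's planarity theorem \cite{Maskit}; see also \cite{Bowditch} and \cite[Theorem~3.3]{GH1}. We include the well-known argument with shortest geodesics, as we need it for groups that may reverse the orientation.

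\begin{lem}\label{maskit}
If $\Gamma$ acts by automorphisms of the ribbon graph $X$, then $X$ is generated by a $\Gamma$-invariant nested set of closed walks.
\end{lem}
\begin{proof}
Build the surface of $X$ from regular right-angled hyperbolic $2d$-gons, one for each vertex, glued along alternate sides. It has geodesic boundary, and $\Gamma$ acts on it cocompactly by isometries. Its closed geodesics correspond to the closed walks of $X$, and their lengths form a discrete set. Call a closed geodesic \emph{new} if it is not a product of conjugates of shorter closed curves. The new geodesics form an invariant set, which generates by induction on length.

Any two points of a new geodesic are joined by a shortest path along it, since a shortcut would split it into two shorter closed curves. In particular it is simple.

Suppose two new geodesics $\gamma\ne\delta$ meet in a point $x$. They cross transversally, so by planarity they meet in another point $y$. The shorter $x$--$y$ arc of $\gamma$ is no longer than either $x$--$y$ arc of $\delta$. It therefore splits $\delta$ into two closed curves, each no longer than $\delta$. Both have a corner at $x$, and so can be shortened. This contradicts the fact that $\delta$ is new. Hence the new geodesics are disjoint.
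\end{proof}

Now let $G$ be a Cayley graph with $n\ge2$ generators and a consistent embedding. If its degree is $2$, it has the special planar presentation $\langle a,b\mid a^2,b^2\rangle$ or $\langle a,b\mid a^2,b^2,(ab)^k\rangle$. Otherwise, take as relators the squares of the $i$ involutions, and one word for each orbit of the set from Lemma~\ref{maskit}. By Lemma~\ref{count}, this is a presentation with at most $3n-3$ relators.

Take the spin data from the embedding. Every closed walk has an even number of spin-reversing edges. Our disjoint curves lift to disjoint lines in the universal cover of the surface, which is the thickened tree $\mathbb T$, so the corresponding double rays do not cross. Thus the presentation is special planar.

\subsection{The general case}

From now on, each involution contributes two parallel edges again. A \emph{free $\Gamma$-graph} is a connected multigraph $X$ on whose vertices and edges $\Gamma$ acts freely, with finitely many orbits. Let $n(X)$ be the rank of $\pi_1(X/\Gamma)$, so that $n(X)-1$ is the number of edge orbits minus the number of vertex orbits. Let $r(X)$ be the least number of orbits of closed walks that generate $X$. For a Cayley graph, these are the number of generators and the least number of relators.

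Put $\rho(0)=0$, $\rho(1)=1$, and $\rho(n)=3n-3$ for $n\ge2$. Note that $\rho(n+1)\ge\rho(n)+1$.

\begin{lem}\label{torso}
Let $X$ be a free $\Gamma$-graph. Suppose that its underlying simple graph $X_0$ is an invariant subgraph of a locally finite graph on which $\Gamma$ acts, and which is either $3$-connected and planar or has maximum degree at most $2$. Then $r(X)\le\rho(n(X))$.
\end{lem}
\begin{proof}
Deleting an orbit of loops, or an orbit of edges parallel to those of another orbit, lowers $n(X)$ by one and $r(X)$ by at most one. So we may assume that $X$ is $X_0$ with every inverted edge doubled. Contract the lifts of a spanning tree of $X/\Gamma$, which changes neither number. This turns $X_0$ into a multigraph $X_1$ with one orbit of vertices and $n=n(X)$ orbits of edges, of which $i$ are inverted. To generate $X$, it suffices to generate $X_1$ and to add $i$ orbits of digons.

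If $2n-i\ge3$, we are in the $3$-connected case. Then $X_1$ inherits an invariant planar ribbon structure, and Lemmas~\ref{count} and~\ref{maskit} give $r(X)\le3n-3$. Otherwise $(n,i)$ is $(0,0)$, $(1,1)$, $(1,0)$ or $(2,2)$. In the first two cases $X_1$ is a tree, and in the last two it is a cycle or a double ray. So $r(X)$ is at most $0,1,1,3$ respectively.
\end{proof}

Let $G=\Cay(\Gamma,S)$ be planar, with $n=|S|$. We prove that $r(G)\le\rho(n)$, which is the first assertion of Theorem~\ref{relators}. A trivial generator costs one relator, so we may assume that $G$ has no loops.

\subsubsection{Splitting the graph}

Take the block--cutvertex tree of $G$, and refine it by the Tutte decompositions of the $2$-connected blocks, which exist for locally finite graphs by \cite{DSS95}. By Lemmas~\ref{tight} and~\ref{refine}, we get a $\Gamma$-tame tree-decomposition of adhesion at most $2$. Each of its torsos is $3$-connected and planar, or is a cycle, or has at most two vertices.

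For every adhesion set $K$ of size $2$, the nodes whose parts contain $K$ form a finite subtree. Replace the edges of this subtree by a star with a new centre $z_K$, whose part is $K$. We call $z_K$ a \emph{joint}. Let $T$ be the resulting tree. Every edge of $T$ with two vertices in its adhesion set now has a joint at exactly one end, and the edges of this kind at any other node have distinct adhesion sets. As $\Gamma$ acts freely on $V(G)$, no edge $f$ of $T$ is inverted. Moreover $|\Gamma_f|\le2$, with equality only if $|V_f|=2$.

Assign each edge $xy$ of $G$ to the joint $z_{\{x,y\}}$ if this exists, and otherwise to the unique node whose part contains $x$ and $y$. Let $X_t$ be the multigraph on $V_t$ formed by the edges assigned to $t$ and the following \emph{virtual} edges.

Let $f=zt$, where $z$ is a joint and $V_f=\{x,y\}$. If some shortest $x$--$y$ path of $G$ uses only edges assigned to nodes on the side of $f$ that contains $t$, add a virtual edge $xy$ to $X_z$. Otherwise add one to $X_t$. If $|\Gamma_f|=2$, add two parallel virtual edges instead, to be swapped by $\Gamma_f$. We give each edge the \emph{length} $d_G(x,y)$, where $x,y$ are its ends. Then
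\claim{metric}{any $x,y\in V_t$ are joined in $X_t$ by a path of total length $d_G(x,y)$.}
We prove this by induction on $d_G(x,y)$. If some shortest $x$--$y$ path of $G$ has an inner vertex in $V_t$, we split it there. So suppose none does, and that no edge $xy$ is assigned to $t$. Then every shortest path lies beyond some tree edge $f$ at $t$ with $V_f=\{x,y\}$. If $t$ is a joint, $X_t$ has received a virtual edge for such an $f$. If not, then $f$ is unique, so no shortest path lies on the side of $t$, and again $X_t$ has received a virtual edge. This proves \eqref{metric}.

So $X_t$ is a free $\Gamma_t$-graph, and its underlying graph lies in the torso at $t$. Writing $n_t=n(X_t)$, we have $r(X_t)\le\rho(n_t)$ by Lemma~\ref{torso}.

Let $q$ be the number of orbits of tree edges with trivial stabiliser. Summing over representatives of the orbits of nodes, we have
\begin{equation}\label{euler}
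\sum_t(n_t-1)=n-1-q.
\end{equation}
Indeed, let $T_o$ be the finite subtree of nodes whose parts contain a fixed vertex $o$. The graphs $X_t$ together have
\[
|V(T_o)|=1+|E(T_o)|=1+\sum_f|V_f|/|\Gamma_f|
\]
orbits of vertices, where $f$ ranges over representatives of the orbits of tree edges. They have $n$ orbits of edges of $G$, and one orbit of virtual edges for each $f$ with $|V_f|=2$. So $f$ contributes $-1$ to the left-hand side of \eqref{euler} if $\Gamma_f$ is trivial, and $0$ otherwise.

\subsubsection{Assembling the relators}

Order the orbits of virtual edges by length. Among those of equal length, put the ones at joints first. Let $e$ be a virtual edge added to $X_t$ for the tree edge $tt'$. By \eqref{metric}, its ends are joined in $X_{t'}$ by a path $P_e$ of the same total length, and we choose these paths equivariantly.

Every virtual edge of $P_e$ comes before $e$. For if $t'$ is a joint, then $P_e$ is a single edge at a joint. If $t$ is a joint, then $X_{t'}$ has no edge parallel to $e$, so all the edges of $P_e$ are shorter than $e$.

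Choose a spanning tree of $T/\Gamma$, rooted at the orbit of a node $t_0$ with $n_{t_0}$ maximal. Every node $t$ outside this orbit has an incident edge $f(t)$ that projects to the first edge of the path to the root. Call $t$ \emph{exceptional} if $n_t=1$ and $|\Gamma_{f(t)}|=2$.

We build a $2$-complex $K$ on $\bigcup_tX_t$, with a free action of $\Gamma$. For each virtual edge $e$, attach a \emph{defining cell} along $e$ and $P_e$. For each orbit of non-exceptional nodes $t$, attach $r(X_t)$ orbits of cells along closed walks that generate $X_t$. We claim that
\claim{sc}{$K$ is simply connected.}
By Lemma~\ref{glue}, and thanks to the defining cells, it suffices to show that the closed walks of every $X_t$ are null-homotopic in $K$. We use induction on the distance from the root in our spanning tree. Only exceptional nodes $t$ need an argument. Let $f(t)=tt'$, and let $\gamma$ be the involution stabilising this edge.

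As $n_t=1$, the group $\Gamma_t$ is cyclic, and it is finite since it contains $\gamma$. So $X_t$ is a finite graph with exactly one cycle, on which $\gamma$ acts as a half-turn. Let $e,\gamma e$ be the virtual edges for $f(t)$. If they lie in $X_t$, they form this cycle. If they lie in $X_{t'}$, then $P_e$ and $\gamma P_e$ lie in $X_t$ and traverse complementary halves of this cycle. In both cases the defining cells homotope the cycle to a closed walk in $X_{t'}$, which is null-homotopic by induction. This proves \eqref{sc}.

Now remove the orbits of virtual edges in reverse order. Each time, we delete their defining cells and reroute all other cells along the paths $P_e$. This preserves the homotopy type. We end up with a simply connected complex on $G$. Hence $r(G)$ is at most the sum of $\rho(n_t)$ over the orbits of non-exceptional nodes.

For a representative $t\ne t_0$, let $m_t=n_t$ if $\Gamma_{f(t)}$ is trivial, and $m_t=n_t-1$ otherwise. In the second case $\Gamma_t$ is nontrivial, so $m_t\ge0$. The edges $f(t)$ lie in distinct orbits, so \eqref{euler} gives
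\[
n_{t_0}+\sum_{t\ne t_0}m_t\le n.
\]
The contribution of $t\ne t_0$ to our bound for $r(G)$ is at most $3m_t$, and it is at most $m_t$ if $n_t\le1$. So if $n_{t_0}\ge2$, then
\[
r(G)\le3n_{t_0}-3+3\sum_{t\ne t_0}m_t\le3n-3.
\]
Otherwise all $n_t$ are at most $1$, and $r(G)\le n_{t_0}+\sum_{t\ne t_0}m_t\le n\le\rho(n)$. This proves the upper bound.

\subsection{The bound is best possible}

Let $Q$ be a triangulation of a convex polygon with vertices $1,\dots,n$ in cyclic order; for $n=2$ let it be a single edge. It has $2n-3$ edges. Consider the presentation
\[
\langle s_1,\dots,s_n\mid s_i^2\ (1\le i\le n),\ (s_is_j)^2\ (ij\in E(Q))\rangle .
\]
Its group maps onto $\F_2^n$, so the generators are distinct involutions, and the Cayley graph is $n$-regular.

Use the spin $s_1,\dots,s_n$, with all generators spin-reversing. Two distinct double rays traced by the relators $(s_is_j)^2$ share at most one edge. If they share just a vertex, they do not cross, because the edges of $Q$ do not. If they share an edge, they do not cross, because the spin is reversed along it. So the presentation is special planar, and its Cayley graph has a consistent embedding.

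Let $N$ be the normal closure of the relators in the free group on $s_1,\dots,s_n$. For each quadratic form $\varphi$ on $\F_2^n$, there is a central extension of $\F_2^n$ by $\F_2$ in which every lift of a vector $v$ has square $\varphi(v)$. Mapping $s_i$ to a lift of the basis vector $e_i$ induces a homomorphism $N\to\F_2$ that is invariant under conjugation by the free group. It sends $s_i^2$ to $\varphi(e_i)$, and $(s_is_j)^2$ to $\varphi(e_i+e_j)$.

These $3n-3$ values can be prescribed arbitrarily, so there are at least $2^{3n-3}$ such homomorphisms. Each of them is determined by its values on any set that normally generates $N$. Hence every such set has at least $3n-3$ elements, which completes the proof of Theorem~\ref{relators}.

\end{document}
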